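\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
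\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Tb}{\overline T}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\bid}{\textstyle\bigcap\nolimits}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\crk}{cr}

\title{On Euler systems and Nekov\'a\v r--Selmer complexes\\ for arbitrary Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an Euler system relative to a Nekov\'a\v r structure, multiplied by the Fitting ideal of the local cohomology in degree two, comes from the determinant of the Selmer complex. The coefficient ring can be any complete Noetherian local ring that is flat over $\Z_p$ and has finite residue field. The representation need not be irreducible or semisimple, and nothing is asked of its image. The hypothesis is numerical: composition factors must have positive core rank at primes of depth zero, and non-negative core rank at primes of depth one. Neither bound can be lowered. Both hold automatically if the base field has a complex place and the conditions at $p$ are relaxed. This strengthens the main theorem of Bullach and Burns. We give applications to Euler systems with Greenberg conditions and to Kato's zeta elements.
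\end{abstract}

\section{Introduction}

\paragraph{Background and main results}
Let $T$ be a $p$-adic representation of a number field $k$ over a ring $R$, and let $C$ be a Selmer complex for $T$. There is a canonical map $\vartheta$ from $\Det_R(C)$ to an exterior bidual of $H^1(C)$, and Euler systems take their values in the target of $\vartheta$. One inclusion in Kato's generalised Iwasawa main conjecture says that the Euler system of zeta elements lies in the image of $\vartheta$. Burns and Sano \cite{BS} asked how far this holds for every Euler system (see also \cite{Da,Sa}).

For general coefficient rings and local conditions, the best answer so far is the main theorem of Bullach and Burns \cite[Th.~4.20]{BB}. There $R$ is a complete local Gorenstein ring. If $x$ and $y$ lie in the Fitting ideal of a module built from local cohomology in degree two, they prove that the bottom class $c_k$ of an Euler system satisfies
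\begin{equation}\label{bb}
xy^N\cdot c_k\in y^N\cdot\vartheta(\Det_R(C))_\p
\end{equation}
for some $N$, at those primes $\p$ where a Tor-condition holds. They assume that the residual representation is irreducible and has positive core rank. They also require the Galois image to be $p$-adic analytic, to contain an element $\tau$ with residual coinvariants of dimension one, and to satisfy a cohomological vanishing condition. Further conditions are imposed if $p\le3$.

Two recent articles treat relaxed local conditions over a discrete valuation ring, for odd $p$. Sakamoto and Kurihara \cite{SK} prove that the module of Euler systems is free of rank one, under hypotheses on the Galois image. Xu \cite{Xu} proves the Euler system bound for the $\mu$-invariant with no large image hypothesis, provided that the residual representation is absolutely irreducible.

In this article we remove every hypothesis on the image, including irreducibility and semisimplicity, and we allow general rings and local conditions. We also remove the factor $y^N$, the Tor-condition and the localisation from (\ref{bb}).

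In the statement below, $\Lambda$ is the completed group ring of the tower over which Euler systems are defined, and $b$ is the Euler system given by a basis of the determinants. The local conditions are complexes $U_v$ over a power series ring $B$ over $R$, and $X=\bigoplus_vH^2(U_v)$. Precise definitions are in \S\ref{s:es}.

\begin{thmintro}\label{A}
Let $R$ be a complete Noetherian local ring that is flat over $\Z_p$ and has finite residue field. Let $T$ be any representation over $R$, with a Nekov\'a\v r structure whose Selmer complex has amplitude $[1,2]$ and rank $r\ge1$, and for which $X$ is torsion. Suppose that the composition factors of $T$ have core rank at least $1$ at the primes of $B$ of depth zero, and at least $0$ at those of depth one. Then every Euler system $c$ of rank $r$ satisfies
\[
\Fitt^0_B(X)\cdot c\subseteq\Lambda\cdot b .
\]
In particular, $\Fitt^0_R(X\otimes_BR)\cdot c_k\subseteq\vartheta(\Det_R(C))$.
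\end{thmintro}

The full result is Theorem \ref{main}. It allows $p=2$ with real places, and it replaces $\Fitt^0_B(X)$ by its divisorial hull. For Greenberg conditions this removes the error terms at $p$.

One would like Theorem \ref{A} to hold with no condition on core ranks. This is false, and \S\ref{s:sharp} shows that neither bound can be lowered by one. The first inclusion can also fail if $R$ has $p$-torsion. On the other hand, the conditions on core ranks are automatic in the following large class of cases.

\begin{thmintro}\label{B}
Suppose that $k$ has a complex place. Let $R$ be as in Theorem \ref{A} and let $T$ be any non-zero representation over $R$, unramified outside $S$. Impose the relaxed condition at the places above $p$, and Greenberg conditions $T_v^+$ at the other finite places of $S$. Assume that the residual representation has no invariants, or that some $T_v^+$ is zero. Then every Euler system $c$ of rank $r$ satisfies
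\[
\Fitt^0_R\Bigl(\bigoplus_{v\in S,\ v\nmid p\infty}H^2(k_v,T_v^+)\Bigr)\cdot c_k\subseteq\vartheta(\Det_R(C)).
\]
\end{thmintro}

Theorem \ref{A} does not contain \cite[Th.~4.20]{BB} word for word. Our local conditions depend only on the local behaviour of a twisting character, as do the Greenberg families that serve as the examples in \cite{BB}. We use the cyclotomic $\Z_p$-extension, and auxiliary primes that split completely in a finite extension in place of those with Frobenius $\tau$. We test core ranks at different primes. We also do not claim that our hypothesis is necessary for each individual structure, and we leave open the statement about $c_k$ for rings with $p$-torsion.

\paragraph{Selected arithmetic consequences}
Euler systems of small rank with local conditions are expected to be contractions of Euler systems of higher rank (see \cite{PR,LZ20}). Theorem \ref{raise} proves this, up to the local factors away from $p$, for a large class of Greenberg structures. For Kato's zeta elements we obtain the following result.

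\begin{thmintro}\label{C}
Let $E$ be an elliptic curve over $\Q$ and $p$ an odd prime for which $E[p]$ is irreducible. Let $K$ be a finite abelian extension of $\Q$ in which no prime $\ell\ne p$ of additive reduction ramifies. Then Kato's zeta element for $E$ over $K$ lies in the image under $\vartheta$ of the determinant over $\Z_p[\Gal(K/\Q)]$. The same holds along the cyclotomic $\Z_p$-extension.
\end{thmintro}

The corresponding result \cite[Th.~9.4]{BB} has no condition on additive primes. It assumes instead that $p>3$ and that the Galois image contains $\mathrm{SL}_2(\Z_p)$, and it restricts $K$ when $E$ has potentially multiplicative reduction at $p$.

\paragraph{Overview of contents}
We do not use Kolyvagin derivatives. We patch Selmer complexes over auxiliary tame extensions to obtain a power series ring, over which $c/b$ is a meromorphic function. Its poles lie in the support of $H^2$. We then add variables until the global part of this support has codimension two near a given prime, and apply the algebraic form of Hartogs' theorem.

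Several ingredients are borrowed. Patching of Euler systems along an ultrafilter is due to Sweeting \cite{Sw} (see also \cite{LZ25,An}). Making Bockstein maps generic by the choice of tame primes, with a scalar twist separating a representation from its dual, appears in \cite[\S4]{Xu}. Xu attributes this idea to a manuscript released by OpenAI and to work of Fan and Wan, and Lemmas \ref{span} and \ref{bock} are variants of it. That the local terms at $p$ are pseudo-null over the full tower is observed in \cite[Lem.~3.6]{SK}. Dividing a group ring by a norm element to create non-zero-divisors is familiar from the work of Dasgupta and Kakde on the Brumer--Stark conjecture.

Part I contains the general theory. After the algebra in \S\ref{s:alg}, we state the main result in \S\ref{s:es} and set up the patching in \S\ref{s:patch}. The key codimension estimate is in \S\ref{s:key}, and the proof is completed in \S\ref{s:proof}. Part II contains the applications and the counterexamples.

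\part{The general theory}

\section{Algebraic preliminaries}\label{s:alg}

\subsection{Depth}
The depth of a prime $\p$ of a Noetherian ring $A$ is $\depth A_\p$. The unit ideal has infinite grade.

\begin{lem}\label{depth}
The following claims are valid for a Noetherian ring $A$.
\begin{enumerate}
\item[(i)] Let $A\to A'$ be a flat local map of Noetherian local rings with closed fibre $F$. Then $\depth A'=\depth A+\depth F$, and $\grade J\ge\grade JF$ for every ideal $J$ of $A'$. If $x\in A'$ is a non-zero-divisor in $F$, then it is a non-zero-divisor on $A'/\mathfrak aA'$ for every ideal $\mathfrak a$ of $A$, and $A'/xA'$ is flat over $A$.
\item[(ii)] Let $\fQ$ be a prime of $A'=A\ps{t_1,\dots,t_m}$ and put $\fQ_0=\fQ\cap A$. Then either $\fQ=\fQ_0A'$ or $\depth\fQ>\depth\fQ_0$.
\item[(iii)] An element $f$ of the total ring of fractions lies in $A$ if it lies in $A_\fP$ for all primes $\fP$ of depth one. In particular, $f\in A$ if $Jf\subseteq A$ for an ideal $J$ of grade at least two.
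\item[(iv)] Let $A$ be a complete local domain of positive dimension with finite residue field. Given countably many non-zero elements of $A$, there is a finite homomorphism from $A$ to the valuation ring of a local field which kills none of them.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) see \cite[\S22, \S23]{Mat}. Claim (ii) follows, since the fibres are localisations of domains. For (iii), if the ideal of denominators of $f=a/s$ is proper, then it lies in an associated prime of $A/sA$, and such a prime has depth one.

For (iv), suppose $\dim A\ge2$. Only countably many primes of height one contain one of the given elements. By countable prime avoidance in complete local rings \cite{SV}, some non-zero $y\in\m_A$ lies in none of them. Divide by a minimal prime over $y$ and repeat. When the dimension is one, take the normalisation.
\end{proof}

\subsection{Biduals and determinants}
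Let $P=[P^1\xrightarrow{d}P^2]$ be a complex of free $A$-modules of ranks $n+r$ and $n$. For $s\ge1$ put
\[
\bid^sP=\ker\bigl(\ext^sP^1\to P^2\otimes\ext^{s-1}P^1\bigr)=\Hom_A\bigl(\ext^s\coker(d^*),A\bigr).
\]
The second description shows that $\bigcap^sP$ is functorial in the derived category. It is $H^1(P)$ if $s=1$. It is the exterior bidual of $H^1(P)$ if $A$ is Gorenstein \cite[Prop.~2.1]{SK}.

Contraction with the rows of $d$ defines a map
\[
\vartheta\colon\Det(P)=\ext^{n+r}P^1\otimes\bigl(\ext^nP^2\bigr)^*\to\bid^rP .
\]
Up to sign, the coordinates of the image of a basis are the maximal minors of $d$. They generate the ideal $I(P)=\Fitt^0_A(H^2(P))$.

\begin{lem}\label{minors}
Suppose that $I(P)$ contains a non-zero-divisor, and let $b$ generate $\vartheta(\Det P)$. Then $\bigcap^sP=0$ for $s>r$. Every $c\in\bigcap^rP$ equals $fb$ for a unique $f$ in the total ring of fractions, and $I(P)f\subseteq A$.
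\end{lem}

\begin{proof}
Over the total ring of fractions $d$ is surjective. So $\bigcap^sP$ becomes the $s$-th exterior power of a projective module of rank $r$, and $b$ is a basis when $s=r$. The coordinates of $c$ generate $I(P)f$.
\end{proof}

We often use that an exact sequence $M'\to M\to M''\to0$ gives $\Fitt^0(M')\Fitt^0(M'')\subseteq\Fitt^0(M)$.

\section{Euler systems relative to Nekov\'a\v r structures}\label{s:es}

\subsection{Selmer complexes}
Fix a number field $k$, a prime $p$, and a finite set of places $S$ containing those above $p\infty$. Let $S_f$ be the set of finite places in $S$, and $S_t\subseteq S_f$ the set of those prime to $p$. We write $G_v$, $I_v$ and $\varphi_v$ for a decomposition group, its inertia group and a Frobenius element.

Let $R$ be a complete Noetherian local ring, flat over $\Z_p$, with finite residue field $\kk$. Let $T$ be a free $R$-module of rank $d$ with a continuous action of $G_{k,S}$, and put $\Tb=T\otimes_R\kk$. If an $R$-algebra $A$ comes with a character $\chi$, we write $T_A=(T\otimes_RA)(\chi^{-1})$.

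Fix a finite Galois extension $F_0/k$. Fix also a set $\cP$ of primes outside $S$ which contains almost all primes that split completely in $F_0$. Let $k(1)$ and $k(q)$ be the maximal $p$-extensions in the ray class fields modulo $1$ and $q$. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension $k^{\rm cyc}$. For finite $Q\subset\cP$ put
\[
\cG_Q=\Gal\Bigl(k^{\rm cyc}k(1)\prod_{q\in Q}k(q)\big/k\Bigr),\qquad\Lambda_Q=R\ps{\cG_Q},\qquad\Lambda=\varprojlim_Q\Lambda_Q .
\]
Then $\cG_Q\cong\Delta\times\Gamma$ with $\Delta$ finite. The quotient of $\cG_Q$ by the inertia group at $q\in Q$ is $\cG_{Q\setminus\{q\}}$.

Let $\deg\colon G_v\to\Z_p$ be the unramified character with $\deg\varphi_v=1$. Let $\cD$ be the image of
\[
\prod_{v\in S_f}G_v\to\Gamma\times\Z_p^{S_f},\qquad(g_v)_v\mapsto\Bigl(\prod_vg_v,\ (\deg g_v)_v\Bigr),
\]
and put $B=R\ps{\cD}$. This is a power series ring over $R$. The fields $k(q)$ are unramified at $S$, so each map $\prod G_v\to\cG_Q$ factors through $\cD$. Hence $\Lambda$ is a $B$-algebra. Each $G_v$ acts on $T_B$, with no twist if $v$ is archimedean.

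\begin{defn}
A \emph{Nekov\'a\v r structure} $\sF$ consists, for each $v\in S$, of a complex $U_v$ of finite free $B$-modules in degrees $0,1,2$, and a map from $U_v$ to the continuous cochains $C^\bullet(G_v,T_B)$. We put $X=\bigoplus_{v\in S}H^2(U_v)$.
\end{defn}

The Selmer complex \cite{Nek} at level $Q$ is
\[
C_Q=\mathrm{cone}\Bigl(C^\bullet(G_{k,S\cup Q},T_{\Lambda_Q})\oplus\bigoplus_{v\in S}U_v\otimes_B\Lambda_Q\to\bigoplus_{v\in S}C^\bullet(G_v,T_{\Lambda_Q})\Bigr)[-1].
\]
It lies in an exact triangle
\begin{equation}\label{tri}
\RG_c(\cO_{k,S\cup Q},T_{\Lambda_Q})\to C_Q\to\bigoplus_{v\in S}U_v\otimes_B\Lambda_Q\oplus\bigoplus_{q\in Q}\RG(G_q,T_{\Lambda_Q}).
\end{equation}
The first term and the terms at $q$ are perfect, have Euler characteristic zero, and commute with base change \cite{Fl}. So $C_Q$ is perfect, with Euler characteristic $-r$, where
\[
r=\sum_{v\in S}(\rk U_v^1-\rk U_v^0-\rk U_v^2).
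\]
Put $C=C_\emptyset\otimes^{\mathbb L}R$. Throughout we assume that
\begin{equation}\label{amp}
r\ge1\qquad\text{and}\qquad H^0(C\otimes^{\mathbb L}\kk)=H^3(C\otimes^{\mathbb L}\kk)=0 .
\end{equation}

For $Q\subseteq Q'$ there is the usual localisation triangle
\begin{equation}\label{exc}
C_Q\xrightarrow{\ j\ }C_{Q'}\otimes^{\mathbb L}\Lambda_Q\to\bigoplus_{q\in Q'\setminus Q}\bigl[T_{\Lambda_Q}(-1)\xrightarrow{1-\varphi_q}T_{\Lambda_Q}(-1)\bigr],
\end{equation}
whose last term is in degrees $1$ and $2$. It shows that $C_Q$ has a minimal free model $P_Q=[P_Q^1\to P_Q^2]$, with ranks bounded in terms of $|Q|$. It also shows that $j$ is residually injective on $H^1$. So $j$ is represented by a map of complexes that is split injective in degree one.

\subsection{Euler systems}
For $q\notin S\cup Q$ put $\Eul_q=\det(1-\varphi_q\mid T_{\Lambda_Q}(-1))$. This is the Euler factor of $T^*(1)$ used in \cite{BB}. Since $\varphi_q$ has infinite order in $\Gamma$, the image of $\Eul_q$ in $\kk\ps\Gamma$ is non-zero. By Lemma \ref{depth}(i), $\Eul_q$ is a non-zero-divisor in $\Lambda_Q$ and in each $\Lambda_Q/p^n$.

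\begin{defn}
An \emph{Euler system of rank $s$} for $\sF$ is a family of elements $c_Q\in\bigcap^sP_Q$ such that
\[
c_{Q'}\otimes1=\prod_{q\in Q'\setminus Q}\Eul_q\cdot j(c_Q)\qquad\text{for all }Q\subseteq Q'.
\]
These families form a $\Lambda$-module $\ES^s(\sF)$. We write $c_k$ for the image of $c_\emptyset$ in $\bigcap^sC$.
\end{defn}

An Euler system in the usual sense gives such a family by passing to the limit along $k^{\rm cyc}$.

The triangle (\ref{exc}) identifies $\Det(P_{Q'})\otimes\Lambda_Q$ with $\Det(P_Q)$. It also gives a block triangular model of $C_{Q'}\otimes^{\mathbb L}\Lambda_Q$, from which one sees that $\vartheta$ sends compatible bases to an Euler system (cf.\ \cite[Th.~2.18]{BS}). We may therefore fix $b\in\ES^r(\sF)$ such that $b_Q$ generates $\vartheta(\Det P_Q)$ for every $Q$. Any system with this property will do.

\subsection{Hypotheses}
A \emph{point} of $B$ is a continuous homomorphism $\psi\colon B\to\cO$ to the valuation ring of a local field $\Phi$, of either characteristic. It gives a representation $V=T\otimes_{R,\psi}\Phi$ of $G_{k,S}$. For local cohomology at $v\in S$ we let $G_v$ act on $V$ as on $T_B\otimes_\psi\Phi$. This is a twist by a character, so it preserves all subrepresentations. Let $L_v\subseteq H^1(G_v,V)$ be the span of the image of $H^1(U_v)$.

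Let $(V_i)$ be a composition series of $V$. Write $L_v(V_i)$ for the preimage of $L_v$ in $H^1(G_v,V_i)$. For a factor $W=V_i/V_{i-1}$, write $L_v(W)$ for the image of $L_v(V_i)$ in $H^1(G_v,W)$. As in \cite{MR}, the \emph{core rank} of $W$ is
\[
\crk(W)=\sum_{v\in S}\bigl(\dim L_v(W)-\dim H^0(G_v,W)\bigr).
\]

We call $\sF$ \emph{$m$-positive at $\psi$} if, after a finite extension of $\Phi$, some composition series has absolutely irreducible factors, all of core rank at least $m$. We call $\sF$ \emph{$m$-positive at a prime $\p$} of $B$ if there is $\delta\in B\setminus\p$ such that $\sF$ is $m$-positive at every point with $\psi(\p)=0$ and $\psi(\delta)\ne0$.

\begin{hyp}\label{hyp}
Let $\p$ be a prime of $B$.
\begin{enumerate}
\item[(a)] If $\p$ has depth zero, then $X_\p=0$ and $\sF$ is $1$-positive at $\p$.
\item[(b)] If $\p$ has depth one, then $\sF$ is $0$-positive at $\p$.
\end{enumerate}
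\end{hyp}

\subsection{Statement of the main result}
Let $\ff$ be the ideal of those $x\in B$ that lie in $\Fitt^0_B(X)B_\p$ for all $\p$ of depth at most one. It contains $\Fitt^0_B(X)$.

\begin{thm}\label{main}
Under Hypothesis \ref{hyp} the following claims are valid.
\begin{enumerate}
\item[(i)] The annihilator of $b$ in $\Lambda$ is zero, and $\ES^s(\sF)=0$ for $s>r$.
\item[(ii)] One has $\ff\cdot\ES^r(\sF)\subseteq\Lambda b$. In particular, $\ff\cdot c_k\subseteq\vartheta(\Det_RC)$ for all $c\in\ES^r(\sF)$.
\item[(iii)] Suppose that $\ff=\varepsilon B$, where $\varepsilon$ is a non-zero-divisor in every $\Lambda_Q$. Suppose also that $\varepsilon=1$ or $H^0(k,\Tb^*(1))=0$. Then $\ES^r(\sF)$ is free of rank one over $\Lambda$, with basis $\varepsilon^{-1}b$.
\end{enumerate}
\end{thm}

Theorem \ref{A} follows from (ii).

\section{Patched Selmer complexes}\label{s:patch}

\subsection{Stages}
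Fix a non-principal ultrafilter on $\N$. In this section `$\lim$' and `almost all $n$' refer to it. The group $\Pi=G_k^\N$ acts on every continuous representation through the surjection $\lim\colon\Pi\to G_k$.

An \emph{ultraprime} is a sequence $q=(q_n)$ in $\cP$, with chosen decomposition groups. Sequences that agree for almost all $n$ are identified, and constant sequences are identified with primes. Put $\Pi_q=\prod_nG_{q_n}$, and $\Pi_v=G_v^\N$ for $v\in S$. A finite set $Q$ of ultraprimes gives finite sets $Q_n\subset\cP$.

A function from $\Pi^i$ to a finite set is \emph{$Q$-internal} if it equals $\lim f_n$ for continuous functions $f_n$ on $(G_{k,S\cup Q_n})^i$. A function to a profinite set is $Q$-internal if all its finite quotients are. Internal functions on the local groups are defined in the same way.

\begin{defn}
A \emph{stage} $(A,Q,\chi)$ consists of a complete Noetherian local $R$-algebra $A$ with finite residue field, a finite set $Q$ of ultraprimes, and a character $\chi\colon\Pi\to A^\times$. We require that, modulo each power of $\m_A$, the character $\chi$ is a limit of continuous characters of the groups $\cG_{Q_n}$.
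\end{defn}

The character extends to a ring homomorphism $\prod_n\Lambda_{Q_n}\to A$. So $A$ is an algebra over $\Lambda$, and hence over $B$. Base change along this homomorphism turns the complexes $P_{Q_n}$, whose ranks are bounded, into a two-term complex $P(A)$. It turns an Euler system $c$ into an element $c_A\in\bigcap^sP(A)$. The coordinates of $b_A$ generate the ideal $I(A)=I(P(A))$.

Let $(A',Q',\chi')$ be a second stage with $Q\subseteq Q'$, and let $\alpha\colon A'\to A$ be a local $R$-algebra map with $\alpha\chi'=\chi$. Patching the maps $j$ and their left inverses gives a split injection $j$ such that
\begin{equation}\label{spec}
\alpha(c_{A'})=\prod_{q\in Q'\setminus Q}\Eul_q\cdot j(c_A),\qquad\Eul_q=\det(1-\varphi_q\mid T_A(-1)),
\end{equation}
for every Euler system $c$. Taking $c=b$ gives $\alpha(I(A'))A=\prod\Eul_q\cdot I(A)$.

Let $M=M_0(\chi^{-1})$, where $M_0$ is a finite free $A$-module with a continuous action of $G_{k,S}$. We write $\cC(\Pi,M)$ and $\cC(\Pi_v,M)$ for the complexes of internal cochains. We write $\cC_c(M)$ for the mapping fibre of $\cC(\Pi,M)\to\bigoplus_{v\in S\cup Q}\cC(\Pi_v,M)$, and $H^i_c(M)$ for its cohomology.

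\begin{lem}\label{patch}
The following claims are valid.
\begin{enumerate}
\item[(i)] The complexes $\cC_c(M)$ and $\cC(\Pi_q,M)$ are perfect, of amplitudes $[1,3]$ and $[0,2]$. They have Euler characteristic zero and commute with base change. For $v\in S$, the complex $\cC(\Pi_v,M)$ computes the cohomology of $G_v$.
\item[(ii)] The modules $H^3_c(M)$ and $H^2(\Pi_q,M)$ are quotients of $M(-1)/(g-1)$, for any $g$ in $\Pi$ and in $\Pi_q$ respectively.
\item[(iii)] There is an exact triangle $\cC_c(T_A)\to P(A)\to\bigoplus_{v\in S}U_v\otimes_BA\oplus\bigoplus_{q\in Q}\cC(\Pi_q,T_A)$.
\item[(iv)] If $A=\cO$ is a discrete valuation ring, then $\Hom_{D(\cO)}(\cC_c(M),\cO[-2])\cong H^1(\Pi,M^*(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $\m_A^i$, each complex of internal cochains is the ultraproduct of the usual cochain complexes at the levels $Q_n$. The residual module does not depend on $n$, and $|Q_n|$ is bounded. So the residual cohomology groups have bounded dimension, and so do the minimal models. Their ultraproducts are therefore finite free complexes, compatible as $i$ varies. All cohomology groups modulo $\m_A^i$ are finite, so the limit over $i$ is exact.

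Claim (i) thus follows from the same statement at finite level. Claims (ii) and (iv) follow from local and Poitou--Tate duality. The latter applies to $H^2_c$ and $H^3_c$ also for $p=2$, since replacing cohomology at real places by Tate cohomology does not change these two groups. For (iii), apply $\chi$ to the cochains that define quasi-isomorphisms $P_{Q_n}\to C_{Q_n}$. This maps $P(A)$ to the Selmer complex formed with internal cochains. The map is a quasi-isomorphism modulo each $\m_A^i$, and hence in the limit. Now use (\ref{tri}).
\end{proof}

\subsection{Auxiliary primes}
Fix a finite set $S'\supseteq S$ such that $\cO_{k,S'}$ has trivial class group. Put $\cE=\cO_{k,S'}^\times$ and $k_\infty=F_0(\mu_{p^\infty},\cE^{1/p^\infty})$. Fix a basis $(\zeta_m)$ of $\Z_p(1)$.

For $a\in\Z_p^{S_f}$, we say that $\sigma\in\Pi$ has \emph{type $a$} if it fixes $F_0(\mu_{p^\infty})$ and multiplies $e^{1/p^m}$ by $\zeta_m^{\sum a_v\ord_v(e)}$ for all $e\in\cE$ and all $m$. The group $H^1(F_0(\mu_{p^\infty})/k,\mu_{p^\infty})$ is finite. By Kummer theory, $\Gal(k_\infty/F_0(\mu_{p^\infty}))$ therefore has finite index in $\Hom(\cE,\Z_p(1))$. So the types that occur form a subgroup of finite index in $\Z_p^{S_f}$.

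\begin{lem}\label{aux}
Let $(A,Q,\chi)$ be a stage and let $\sigma\in\Pi$ have type $a$. Fix countably many $Q$-internal functions on $\Pi$. Then there are a non-constant ultraprime $q\notin Q$ and a homomorphism $\chi_q\colon\Pi\to\Z_p$ with the following properties.
\begin{enumerate}
\item[(i)] The given functions take the same values on $\varphi_q$ as on $\sigma$. The two elements act in the same way on $T_A$, and $\varphi_q$ acts trivially on $\Z_p(1)$.
\item[(ii)] The map $\chi_q$ is a limit of characters of $\Gal(k(q_n)/k)$, and $\chi_q(\iota_q)=1$ for some inertia element $\iota_q$.
\item[(iii)] One has $\chi_q=\pm a_v\deg$ on $\Pi_v$ for $v\in S_f$, and $\chi_q=0$ on $\Pi_v$ for archimedean $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Add the actions on $T_A$ to the list of functions, and replace all functions by their finite quotients. Let $m=m(n)\le n$ be maximal such that $\sigma_n$ acts on $F_0(\mu_{p^m},\cE^{1/p^m})$ as the type prescribes. Then $m(n)\to\infty$. By Cebotarev's theorem there is $q_n\in\cP\setminus(S'\cup Q_n)$, of norm greater than $n$, whose Frobenius agrees with $\sigma_n$ on this field and on the $n$-th terms of the first $n$ functions. This gives (i).

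Define $\log\colon(\cO_k/q_n)^\times\to\Z/p^m$ by $u^{(\mathrm Nq_n-1)/p^m}\equiv\zeta_m^{\log u}$. Then $\log e=\sum a_v\ord_v(e)$ for $e\in\cE$. The id\`ele class group is the quotient of $\prod_{v\in S'}k_v^\times\times\prod_{w\notin S'}\cO_w^\times$ by $\cE$. Hence
\[
(u_w)_w\mapsto\log u_{q_n}-\sum_va_v\ord_v(u_v)
\]
defines a character of $\Gal(k(q_n)/k)$ that is surjective on inertia. Let $\chi_q$ be the limit of these characters.
\end{proof}

Let $q_1,\dots,q_e$ be distinct ultraprimes as in the lemma, and suppose that each $\Eul_{q_i}$ is a non-zero-divisor in $A$. We call
\[
\Bigl(A\ps{t_1,\dots,t_e},\ Q\cup\{q_1,\dots,q_e\},\ \chi\prod_i(1+t_i)^{\chi_{q_i}}\Bigr)
\]
an \emph{extension} of the stage. It is \emph{split} if all the types are $0$. In that case the new characters are trivial at $S$, and the map from $B$ factors through $A$.

\subsection{Good stages}
Let $\fo$ be a $\Z_p$-flat quotient of the group ring of a finite abelian $p$-group. A \emph{constant stage} has $Q\subset\cP$ and $A=(R\otimes\fo)\ps\Gamma$, and its character is the product of the projection to $\Gamma$ and a character $\cG_Q\to\fo^\times$ of finite order. After finitely many extensions the ring has the form
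\[
A=R'\ps H,\qquad R'=R\otimes\fo,\qquad H=\Gamma\times\Z_p^m .
\]
Such a stage is \emph{good} if $m\ge2$ and the induced map $\cD\to H$ is injective. Extensions of good stages are good.

For $g\in\Pi$ put $e(g)=\det(1-g\mid T_A\oplus T_A(-1))$. If $g$ has image $h$ in $H$, then $e(g)$ reduces in $\kk\ps H$ to a non-zero polynomial in $h^{-1}$. So Lemma \ref{depth}(i) shows:
\begin{equation}\label{eg}
\text{if }h\ne1,\text{ then }e(g)\notin\m_{R'}A,\text{ and }e(g)\text{ is a non-zero-divisor.}
\end{equation}
We call $q\in Q$ \emph{negligible} at a prime $\fP$ if $e(g)\notin\fP$ for some $g\in\Pi_q$.

\begin{lem}\label{good}
Let $A$ be a good stage and $\fP$ a prime of depth at most one.
\begin{enumerate}
\item[(i)] The ring $A$ is flat over $B$.
\item[(ii)] There is $\iota\in\Pi$ of type $0$, acting trivially on $T$, such that $\chi(\iota)\in H$ and $\chi(\iota)$ is not a root of unity modulo $\fP$.
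\item[(iii)] Every non-constant $q\in Q$ is negligible at $\fP$.
\item[(iv)] A constant $q\in Q$ is negligible at $\fP$ if $p\in\fP$ or $\depth\fP=0$. It is also negligible if $\fo$ is a domain and $\chi$ is ramified at $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Both rings in (i) are flat over $R$. Moreover, $A/\m_RA$ has a finite filtration by copies of $\kk\ps H$, which is flat over $\kk\ps\cD$. So (i) follows from the fibrewise criterion for flatness.

For a non-constant $q\in Q$ one has $\chi(\iota_q)=1+t_q$, where $t_q$ is the corresponding variable. For two such ultraprimes, the elements $(1+t_q)^{p^a}-1$ and $(1+t_{q'})^{p^a}-1$ form a regular sequence. They cannot both lie in $\fP$, and (ii) follows.

For (iii), note that $e(\iota_q)$ is a unit times $t_q^{2d}$. Modulo the variables that were adjoined together with $t_q$ or later, $e(\varphi_q)$ is the non-zero-divisor $\Eul_q^2$. Regular sequences in a local ring can be permuted. So $e(\iota_q)$ and $e(\varphi_q)$ generate an ideal of grade at least two.

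In the first two cases of (iv), Lemma \ref{depth}(ii) gives $\fP=(\fP\cap R')A$. Then $e(\varphi_q)\notin\fP$ by (\ref{eg}). In the remaining case $p\notin\fP$, and some inertia element $g$ acts on $T_A$ by a root of unity $\zeta\ne1$ in $\fo$. Then $e(g)=(1-\zeta)^{2d}$ divides a power of $p$.
\end{proof}

\section{Controlling dual Selmer modules}\label{s:key}

This section proves the following result.

\begin{prop}\label{key}
Let $(A,Q,\chi)$ be a good stage. Let $\fP$ be a prime of depth at most one at which every $q\in Q$ is negligible. Suppose that $\sF$ is $m$-positive at $\fP\cap B$, where $m\in\{0,1\}$. Then there are a split extension $A'=A\ps{t_1,\dots,t_e}$ and an ideal $J$ of $A'$ such that, with $\fP'=\fP A'+(t_1,\dots,t_e)$,
\begin{enumerate}
\item[(i)] $J\cdot\Fitt^0_B(X)\cdot A'_{\fP'}\subseteq I(A')A'_{\fP'}$;
\item[(ii)] $J\not\subseteq\fP A'$, and $JA'_{\fP'}$ has grade at least $m+1$.
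\end{enumerate}
\end{prop}

\subsection{The choice of a point}
Take $\iota$ as in Lemma \ref{good}(ii), take $\delta$ as in the definition of $m$-positivity, and for $q\in Q$ take $g_q\in\Pi_q$ with $e(g_q)\notin\fP$. By Lemma \ref{depth}(iv) there is a finite homomorphism $\psi\colon A\to\cO$ that kills $\fP$ but kills none of $\delta$, the $e(g_q)$ and the $\chi(\iota)^{p^a}-1$. After enlarging $\cO$, the space $V=T_A\otimes_\psi\Phi$ has a composition series $(V_i)$ whose factors are absolutely irreducible of core rank at least $m$. The cohomology of a $\Phi$-vector space means that of a stable lattice, tensored with $\Phi$.

The element $\iota$ acts on $V$ by a principal unit $\lambda$ of infinite order, and on $V^*(1)$ by $\lambda^{-1}$. So $H^0(\Pi,-)$ and $H^3_c$ vanish on all subquotients of $V$. By Lemma \ref{patch} and the choice of $g_q$, the complexes $\cC(\Pi_q,-)$ for $q\in Q$ are acyclic on these subquotients.

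Let $W$ be a lattice in one of the factors. For $v\in S$ choose a free $\cO$-module $Z_v$ of cocycles whose classes give a basis of $L_v(W)$. Put
\[
C_W=\mathrm{cone}\Bigl(\cC(\Pi,W)\oplus\bigoplus_{v\in S}Z_v[-1]\to\bigoplus_{v\in S\cup Q}\cC(\Pi_v,W)\Bigr)[-1].
\]
There is a triangle $\cC_c(W)\to C_W\to\bigoplus Z_v[-1]$. So $C_W\otimes\Phi$ has cohomology only in degrees $1$ and $2$. If $n$ is the dimension in degree two, then the dimension in degree one is $n+\sum\dim L_v(W)$.

The kernel of $H^1(C_W\otimes\Phi)\to H^1(\Pi,W\otimes\Phi)$ is $\bigoplus_{v\in S}H^0(G_v,W\otimes\Phi)$. Let $Y_1$ be a complement to this kernel, so that
\begin{equation}\label{dims}
\dim Y_1=n+\crk(W).
\end{equation}
Let $Y_2$ be the dual of $H^2(C_W\otimes\Phi)$. By Lemma \ref{patch}(iv), a morphism $\eta\colon C_W\to\cO[-2]$ determines a class in $H^1(\Pi,W^*(1))$. Since $H^2_c(W)\to H^2(C_W)$ is surjective, this embeds $Y_2$ in $H^1(\Pi,W^*(1)\otimes\Phi)$.

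We fix bases of $Y_1$ and $Y_2$ consisting of integral elements, together with cocycles that represent their global classes. We denote these cocycles by the same letters $\xi$ and $\eta$.

\subsection{Values of cocycles}
Let $N$ be the kernel of $\Pi\to\Gal(k_\infty/k)\times\mathrm{Aut}(T)\times A^\times$. It acts trivially on $W$ and $W^*(1)$, and $\iota$ is central in $\Pi/N$.

\begin{lem}\label{span}
The bilinear forms $(\xi,\eta)\mapsto\langle\xi(\sigma),\eta(\sigma)\rangle$, for $\sigma\in N$, span the dual of $Y_1\otimes Y_2$.
\end{lem}

\begin{proof}
Suppose that a cocycle $\xi$ vanishes on $N$. Then $\xi(\iota g)=\xi(g\iota)$, which gives $(\lambda-1)\xi(g)=(g-1)\xi(\iota)$. So $\xi$ is a coboundary over $\Phi$. Hence restriction embeds $Y_1$ in $\Hom(N,W\otimes\Phi)$. In the same way it embeds $Y_2$ in $\Hom(N,W^*(1)\otimes\Phi)$.

Suppose that all the forms kill $\sum\xi_i\otimes\eta_i$, and put $F(\sigma,\sigma')=\sum\langle\xi_i(\sigma),\eta_i(\sigma')\rangle$. This function is bi-additive and vanishes on the diagonal, so
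\[
F(\sigma,\sigma')+F(\sigma',\sigma)=0 .
\]
Replacing $\sigma$ by $\iota\sigma\iota^{-1}$ gives $\lambda F(\sigma,\sigma')+\lambda^{-1}F(\sigma',\sigma)=0$. As $\lambda^2\ne1$, we get $F=0$.

Replacing $\sigma$ by $g\sigma g^{-1}$ now gives $\sum\langle g\xi_i(\sigma),\eta_i(\sigma')\rangle=0$ for all $g\in\Pi$. By Burnside's theorem $\Pi$ spans $\mathrm{End}(W\otimes\Phi)$. So $\sum\xi_i(\sigma)\otimes\eta_i(\sigma')=0$ for all $\sigma$ and $\sigma'$, and therefore $\sum\xi_i\otimes\eta_i=0$.
\end{proof}

\subsection{Bockstein maps}
Let $q$ be an ultraprime given by Lemma \ref{aux} for an element of type $0$. Suppose that $\varphi=\varphi_q$ acts on $W$ by a scalar $1+\mu$, where $\mu\in\m_\cO$ is non-zero. Form the complex $C_W^q$ in the same way as $C_W$, but with $(Q\cup\{q\})$-internal cochains and no condition at $q$. As in (\ref{exc}) there is a triangle
\[
C_W\to C^q_W\to K,
\]
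where $K$ is the cone of the map from unramified cochains to $\cC(\Pi_q,W)$.

The tame relation $\varphi\iota_q\varphi^{-1}=\iota_q^{\mathrm Nq}$ becomes a commutation relation in the limit. So, for modules $M$ on which inertia acts through $\chi_q$, the complex $\cC(\Pi_q,M)$ is functorially quasi-isomorphic to the Koszul complex
\[
M\xrightarrow{(\varphi-1,\ \iota_q-1)}M\oplus M\to M .
\]
Here a cocycle $z$ corresponds to $(z(\varphi),z(\iota_q))$. It follows that $K=[W\xrightarrow{\mu}W]$, in degrees $1$ and $2$, and that $C_W\otimes\Phi=C^q_W\otimes\Phi$.

Since $\chi_q$ is trivial at $S$, twisting by $(1+t)^{-\chi_q}$ deforms $C_W^q$ to a complex over $\cO[t]/(t^2)$. Let $\beta_q\colon H^1(C^q_W)\to H^2(C^q_W)$ be the associated connecting map.

\begin{lem}\label{bock}
There is a unit $u\in\cO^\times$ such that, for all $\xi\in H^1(C_W)$ and all $\eta\colon C_W\to\cO[-2]$,
\[
\mu\cdot\eta(\beta_q\xi)\equiv u\,\langle\xi(\varphi),\eta(\varphi)\rangle\pmod{\mu\cO}.
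\]
\end{lem}

\begin{proof}
The localisation of $\xi$ at $q$ is $(w,0)$, where $w=\xi(\varphi)$. In the deformed Koszul complex its coboundary is $\pm tw$. So $\beta_q\xi$ maps to $\pm w$ in $H^2(K)=W/\mu$.

Choose finite free models with $C_W^q=C_W\oplus K$ as graded modules. The differential is then $(z,w)\mapsto(dz+\partial w,\mu w)$ in degree one. Represent $\pm\beta_q\xi$ by a cocycle $(z,w)$ of degree two. Subtracting the coboundary of $(0,w)$ from $\mu(z,w)$ leaves $(\mu z-\partial w,0)$. Hence
\[
\mu\cdot\eta(\beta_q\xi)\equiv\pm\eta(\partial w)\pmod\mu .
\]

Modulo $\mu$, the map $\partial$ is the connecting map $H^1(K/\mu)\to H^2(C_W/\mu)$, and $w$ is the class of a local cocycle $z_q$ with $z_q(\iota_q)=w$. This connecting map factors through $H^2_c(W/\mu)$, where Poitou--Tate duality identifies it with the dual of localisation at $q$. So $\eta(\partial w)$ is, up to sign, the local Tate pairing of $z_q$ with the unramified class $\eta$. The group $\Pi_q$ acts trivially on $W/\mu$ and its dual. By the formula for the tame symbol, the pairing is $\langle z_q(\iota_q),\eta(\varphi)\rangle$ up to a unit, and this unit only depends on the chosen basis of $\Z_p(1)$.
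\end{proof}

\subsection{The proof of Proposition \ref{key}}
By Lemma \ref{span} we can choose elements $\sigma_i\in N$ whose forms are a basis of the dual of $Y_1\otimes Y_2$. Fix a large integer $a$, and apply Lemma \ref{aux} to $\sigma_i\iota^{p^a}$ and to the chosen cocycles. We obtain distinct ultraprimes $q_i$ with $\mu=\lambda^{p^a}-1$. Their Euler factors $(1-\chi(\iota)^{-p^a})^d$ are non-zero-divisors in $A$, and they are not killed by $\psi$.

As $a\to\infty$ one has $\mu\to0$ and
\[
\xi(\sigma_i\iota^{p^a})=\xi(\sigma_i)+(1+\lambda+\dots+\lambda^{p^a-1})\xi(\iota)\longrightarrow\xi(\sigma_i),
\]
and similarly for $\eta$. By Lemma \ref{bock}, the forms $u_i^{-1}\mu\cdot\eta(\beta_{q_i}\xi)$ converge to the chosen basis. So for large $a$ the maps $\beta_{q_i}$ span $\Hom(Y_1,Y_2^*)$.

Do this for every composition factor, and let $A'=A\ps{t_1,\dots,t_e}$ be the split extension defined by all the resulting ultraprimes. Put $\Phi\ps t=\Phi\ps{t_1,\dots,t_e}$. For $M$ equal to some $V_i$ or to a factor, let $M'$ be the twist of a lattice in $M$ over $\cO\ps{t_1,\dots,t_e}$ by the new characters. These characters are trivial at $S$, so we can define
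\[
\cS(M)=\coker\Bigl(\bigoplus_{v\in S}L_v(M)\otimes\Phi\ps t\to H^2_c(M')\otimes\Phi\ps t\Bigr).
\]

Consider first a factor $W$. The local complexes at all the $q_i$ are acyclic over $\Phi\ps t$. So $\cS(W)$ is the degree two cohomology of a deformation of $C_W\otimes\Phi$ over $\Phi\ps t$. The minimal model of this deformation is
\[
H^1(C_W\otimes\Phi)\otimes\Phi\ps t\to H^2(C_W\otimes\Phi)\otimes\Phi\ps t ,
\]
and its differential is congruent to $\sum t_i\beta_{q_i}$ modulo $(t)^2$.

Restrict the differential to $Y_1$. By (\ref{dims}) we get a matrix of size $n\times(n+\crk(W))$. Its entries have linearly independent linear parts, so they belong to a regular system of parameters. If $n\ge1$, its maximal minors therefore generate an ideal of height $\crk(W)+1$ \cite[Th.~2.5]{BV}. If $n=0$, then $\cS(W)=0$. In both cases $\Fitt^0(\cS(W))$ has grade at least $m+1$.

The groups $H^3_c$ vanish over $\Phi\ps t$, and $L_v(V_i)$ maps onto $L_v(V_i/V_{i-1})$. So there are exact sequences
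\[
\cS(V_{i-1})\to\cS(V_i)\to\cS(V_i/V_{i-1})\to0 .
\]
Hence $\Fitt^0(\cS(V))$ also has grade at least $m+1$.

Finally put
\[
\cS=\coker\Bigl(\bigoplus_{v\in S}H^1(U_v)\otimes_BA'\to H^2_c(T_{A'})\Bigr),\qquad J=\Fitt^0_{A'}(\cS).
\]
Let $\fP_\psi=\ker\psi$ and $\fP'_\psi=\fP_\psi A'+(t_1,\dots,t_e)$. By Lemma \ref{patch}(ii), both $H^3_c(T_{A'})$ and the groups $H^2(\Pi_q,T_{A'})$ vanish at $\fP'_\psi$. They therefore vanish at $\fP'\subseteq\fP'_\psi$. Lemma \ref{patch}(iii) then gives a sequence
\[
\cS\to H^2(P(A'))\to X\otimes_BA'\to0
\]
that is exact at $\fP'$. This proves (i).

The vanishing of $H^3_c$ also shows that $\cS\otimes\Phi\ps t=\cS(V)$. So $J\Phi\ps t$ has grade at least $m+1$. In particular $J\not\subseteq\fP_\psi A'$, and hence $J\not\subseteq\fP A'$. The ring $\Phi\ps t$ is faithfully flat over the closed fibre of $A_{\fP_\psi}\to A'_{\fP'_\psi}$. By Lemma \ref{depth}(i), the ideal $J$ has grade at least $m+1$ at $\fP'_\psi$, and hence also at $\fP'$. This proves (ii). \qed

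\section{The proof of Theorem \ref{main}}\label{s:proof}

We assume Hypothesis \ref{hyp}, and we fix $x\in\ff$ and $c\in\ES^r(\sF)$. We call a stage \emph{regular} if $I(A)$ contains a non-zero-divisor. By (\ref{spec}), extensions of regular stages are regular.

We will use the following consequence of (\ref{spec}), obtained by cancelling Euler factors and using that $j$ is injective. Let $A'$ be an extension of $A$. If $xc_{A'}=f\,b_{A'}$, then $xc_A=f(0)\,b_A$. The same holds after localising at $\fP'$ and $\fP$. We call this \emph{descent}.

\subsection{An initial stage}
It may happen that every Euler factor at an ultraprime is zero over $\Lambda_Q$, so that the stage $\Lambda_Q$ has no extension. We avoid this by first using one genuine prime.

Fix a finite set $Q_0\subset\cP$ and an integer $n\ge1$. Choose $q_0\in\cP\setminus(S'\cup Q_0)$ that splits completely in $F_0(\mu_{p^n},\cE^{1/p^n})$. The construction in Lemma \ref{aux} gives a character $\chi_0\colon\Gal(k(q_0)/k)\to\Z/p^n$ and an inertia element $\iota_0$ with $\chi_0(\iota_0)=1$. Put
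\[
A_0=\Lambda_{Q_0}[t_0]\big/\bigl(((1+t_0)^{p^n}-1)/t_0\bigr).
\]
Equip $A_0$ with the set $Q_0\cup\{q_0\}$ and with the product of the tautological character and $(1+t_0)^{\chi_0}$. This is a constant stage. One has $A_0/t_0=\Lambda_{Q_0}/p^n$. The element $t_0$ divides $p^n$, so it is a non-zero-divisor.

\begin{lem}\label{start}
A good regular stage can be obtained from $A_0$ by finitely many extensions.
\end{lem}\begin{proof}
The element $\iota_0$ has type $0$ and acts on $T_{A_0}$ by $(1+t_0)^{-1}$. So Lemma \ref{aux}, applied to $\iota_0$, gives ultraprimes whose Euler factors are units times $t_0^d$. Extend by two of them, $q_1$ and $q_2$.

For each $v\in S_f$ choose $\sigma_v$ whose type is non-zero and supported at $v$. After multiplying by $\iota_{q_1}$ if necessary, $\sigma_v$ has non-trivial image in $H$. By (\ref{eg}) the corresponding ultraprimes define a further extension. Lemma \ref{aux}(iii) shows that the resulting stage $A$ is good.

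The associated primes of $A=R'\ps H$ are the ideals $\p'A$, with $\p'$ an associated prime of $R'$. Let $\fP$ be one of them. By Lemma \ref{good}, the prime $\fP\cap B$ has depth zero and all $q\in Q$ are negligible at $\fP$. Hypothesis \ref{hyp}(a) and Proposition \ref{key} give an extension $A'$ with $I(A')\not\subseteq\p'A'$. By (\ref{spec}) this property persists under further extensions. Treating each $\p'$ in turn gives a regular stage.
\end{proof}

\subsection{Removing poles}

\begin{prop}\label{poles}
For every good regular stage $A$ one has $xc_A\in A\,b_A$.
\end{prop}

\begin{proof}
By Lemmas \ref{minors} and \ref{depth}(iii), it suffices to show that $xc_A\in A_\fP b_A$ for each prime $\fP$ of depth one. Put $\p=\fP\cap B$. By Lemma \ref{good}(i), $\p$ has depth at most one.

We first reduce to the case in which every $q\in Q$ is negligible at $\fP$. If $p\in\fP$, this holds by Lemma \ref{good}. If $p\notin\fP$, replace $\fo$ by the domain $\fo/(\fP\cap\fo)$. Then remove from $Q$ the constant primes at which the character has become unramified.

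The new ring $\bar A$ is flat over $\Z_p$, and $\bar A[1/p]$ is a direct factor of $A[1/p]$. So non-zero-divisors remain non-zero-divisors, and $A_\fP=\bar A_\fP$. The new stage is therefore good, and by (\ref{spec}) it is regular. Again by (\ref{spec}), the claim for $\bar A$ implies the claim for $A$. By Lemma \ref{good}, all remaining ultraprimes are negligible at $\fP$.

Let $A'$, $\fP'$ and $J$ be given by Proposition \ref{key}, with $m=1-\depth\p$. Write $c_{A'}=f\,b_{A'}$ as in Lemma \ref{minors}. Since $x\in\Fitt^0_B(X)B_\p$, we have
\begin{equation}\label{J}
J\cdot xf\subseteq I(A')f\cdot A'_{\fP'}\subseteq A'_{\fP'} .
\end{equation}
By descent it suffices to show that $xf\in A'_{\fP'}$.

Suppose that $\depth\p=0$. Then $JA'_{\fP'}$ has grade at least two, and Lemma \ref{depth}(iii) applies. This settles the case $\depth\p=0$ for all good regular stages.

Suppose that $\depth\p=1$. Let $\fQ\subseteq\fP'$ be a prime of $A'$ of depth one, and put $\fQ_0=\fQ\cap A\subseteq\fP$. If $\fQ=\fQ_0A'$, then $\fQ\subseteq\fP A'$. So $J\not\subseteq\fQ$, and $xf\in A'_\fQ$ by (\ref{J}). Otherwise $\fQ_0$ has depth zero, by Lemma \ref{depth}(ii). Then $\fQ\cap B=\fQ_0\cap B$ has depth zero, and the first case, applied to $A'$, gives $xf\in A'_\fQ$. Lemma \ref{depth}(iii) now shows that $xf\in A'_{\fP'}$.
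\end{proof}

\subsection{Descent to the Euler system}
By Lemma \ref{start}, Proposition \ref{poles} and repeated descent, $xc_{A_0}\in A_0b_{A_0}$. Reduce modulo $t_0$ and use the Euler system relation at $q_0$. We find $f\in\Lambda_{Q_0}$ such that
\[
\Eul_{q_0}\cdot j(xc_{Q_0}-f\,b_{Q_0})\equiv0\pmod{p^n}.
\]
The map $j$ is split injective, and $\Eul_{q_0}$ is a non-zero-divisor modulo $p^n$. Hence
\[
xc_{Q_0}\in\Lambda_{Q_0}b_{Q_0}+p^n\ext^rP^1_{Q_0}.
\]
As $n$ is arbitrary, Krull's intersection theorem gives $xc_{Q_0}\in\Lambda_{Q_0}b_{Q_0}$.

The sets $\{f\in\Lambda:xc_Q=f\,b_Q\}$ are thus non-empty and closed. By the Euler system relations they decrease as $Q$ grows. Since $\Lambda$ is compact, they have a common element. This proves (ii).

For (i), let $A$ be the stage from Lemma \ref{start}. If $f\in\Lambda$ kills $b$, then $f$ maps to zero in $A$, and hence in $\Lambda_{Q_0}/p^n$. Since $Q_0$ and $n$ are arbitrary, $f=0$. If $c'$ is an Euler system of rank $s>r$, then $c'_A=0$ by Lemma \ref{minors}. The argument above then shows that $c'_{Q_0}$ is divisible by every power of $p$, so $c'=0$.

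For (iii), by (i) and (ii) it is enough to show that $\varepsilon$ divides the coordinates of each $b_Q$. This is clear if $\varepsilon=1$. If $H^0(k,\Tb^*(1))=0$, then $H^3_c$ vanishes, and (\ref{tri}) shows that $H^2(P_Q)$ maps onto $X\otimes_B\Lambda_Q$. So $I(P_Q)\subseteq\Fitt^0_B(X)\Lambda_Q\subseteq\varepsilon\Lambda_Q$. \qed

\part{Arithmetic applications}

\section{Greenberg structures}\label{s:gr}

\subsection{Verifying the hypothesis}
A \emph{Greenberg structure} is given by a $G_v$-stable $R$-direct summand $T_v^+$ of $T$ for each $v\in S$. For finite $v$ we let $U_v$ be a free model of $\RG(G_v,T_v^+\otimes B)$. The condition at $v$ is \emph{relaxed} if $T_v^+=T$. For archimedean $v$ we require that $G_v$ acts trivially on $T_v^+$, and we put $U_v=(T_v^+\otimes B)[0]$. The usual choice is $T_v^+=T^{G_v}$, which is possible if $p$ is odd or $v$ is complex.

For a prime $\q$ of $R$, let $V(\q)$ be the base change of $T$ to an algebraic closure of the residue field at $\q$. For a factor $W=V_i/V_{i-1}$ of a composition series of $V(\q)$, let $W_v^+$ be the image of $V_i\cap V(\q)^+_v$. Put
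\[
r(W)=\sum_{v\mid p}[k_v:\Q_p]\dim W_v^+-\sum_{v\mid\infty}\dim W^{G_v}.
\]

\begin{prop}\label{green}
Let $\sF$ be a Greenberg structure that satisfies (\ref{amp}). Suppose that, for each prime $\q$ of $R$ of depth $i\le1$, the factors of some composition series of $V(\q)$ satisfy $r(W)\ge1-i$. If $i=0$, suppose also that for each $v\in S_t$ one of the following holds:
\begin{enumerate}
\item[(a)] $r(W)\ge\dim W$ for every factor $W$;
\item[(b)] $T_v^+=T$, and the image of $T^{I_v}$ spans a subspace of $V(\q)$ of dimension $\sum_W\dim W^{I_v}$.
\end{enumerate}
Then Hypothesis \ref{hyp} is satisfied, and $\ff$ contains $\Fitt^0_B\bigl(\bigoplus_{v\in S_t}H^2(U_v)\bigr)$.
\end{prop}

The dimension condition in (b) holds if $I_v$ acts on $T$ through a finite quotient. It also holds if $R$ is reduced and $V(\q)$ is semisimple.

\begin{proof}
Let $\p$ be a prime of $B$ of depth at most one, and put $\q=\p\cap R$. By Lemma \ref{depth}(ii), either $\p=\q B$, or $\p$ has depth one and $\q$ has depth zero.

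For $g\in G_v$ put $e(g)=\det(1-g\mid T_B\oplus T_B(-1))$, and call $v$ negligible if $e(g)\notin\p$ for some $g$. If $g$ has image $h$ in $\cD$, then $e(g)$ reduces in $\kk\ps\cD$ to a unit times a power of $h-1$. So, by Lemma \ref{depth}(i), two elements with independent images in $\cD$ give an ideal of grade at least two.

For $v\mid p$ the image of $G_v$ in $\cD$ has rank two. The Frobenius elements at distinct places are independent. Hence all places above $p$ are negligible, and at most one place in $S_t$ is not. If $\p=\q B$, then all finite places are negligible. At a negligible place $H^2(U_v)_\p=0$. This proves the claims about $X$ and $\ff$.

The composition series of $V(\q)$ is defined over a finite extension of the residue field. By generic freeness and Burnside's theorem there is $\delta\notin\p$ with the following property. At every point $\psi$ with $\psi(\p)=0\ne\psi(\delta)$, the series specialises to one with absolutely irreducible factors, and all the dimensions in the statement are preserved. We may also assume that $\delta$ is divisible by the chosen elements $e(g)$.

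Fix such a point and a factor $W$. At a negligible place, $H^0$ and $H^2$ vanish on all local subquotients of $V$, and $L_v$ is the image of $H^1(G_v,V_v^+)$. So $L_v(W)$ contains $H^1(G_v,W_v^+)$. The place contributes at least $[k_v:\Q_p]\dim W_v^+$ to $\crk(W)$ if $v\mid p$, and at least $0$ otherwise. An archimedean place contributes at least $-\dim W^{G_v}$. If all finite places are negligible, we conclude that $\crk(W)\ge r(W)\ge1-\depth\p$.

Otherwise $\p$ has depth one, $\q$ has depth zero, and exactly one $v\in S_t$ is not negligible. It contributes at least $-\dim W$, which suffices in case (a). In case (b) the maps $T^{I_v}\otimes\Phi\to V^{I_v}$ and $V_i^{I_v}\to W^{I_v}$ are surjective. So $L_v(W)$ contains the unramified subspace of $H^1(G_v,W)$. This subspace has the same dimension as $H^0(G_v,W)$, so the contribution of $v$ is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
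The assumption on invariants gives $H^0(C\otimes^{\mathbb L}\kk)=0$. At a relaxed place $H^2(G_v,\Tb)$ maps onto $H^3_c$, so $H^3(C\otimes^{\mathbb L}\kk)=0$. Since $k$ has a complex place, $r\ge d\ge1$, and every composition factor satisfies
\[
r(W)=[k:\Q]\dim W-\sum_{v\mid\infty}\dim W^{G_v}\ge\dim W .
\]
So Proposition \ref{green} applies, with (a) at every place. Now use Theorem \ref{main}(ii) and the fact that local $H^2$ commutes with base change.
\end{proof}

\subsection{Raising the rank}
Let $\sF$ be a Greenberg structure, and let $\sF^{\rm rel}$ be obtained from it by relaxing the conditions above $p$. Assume that $H^0(k,\Tb)=0$. Assume also that $H^0(G_v,\Tb/\Tb_v^+)$ and $H^2(G_v,\Tb/\Tb^+_v)$ vanish for all $v\mid p$. Then $\bigoplus_{v\mid p}\RG(G_v,(T/T_v^+)\otimes B)$ is a free $B$-module placed in degree one. Let $m$ be its rank, and fix a basis.

If $[P^1\to P^2]$ represents $C_Q$ for $\sF^{\rm rel}$, then $[P^1\to P^2\oplus\Lambda_Q^m]$ represents $C_Q$ for $\sF$. Contraction with the last $m$ rows defines a map
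\[
\partial\colon\ES^{r+m}(\sF^{\rm rel})\to\ES^r(\sF).
\]

\begin{thm}\label{raise}
If $\sF$ satisfies Hypothesis \ref{hyp}, then the image of $\partial$ contains $\ff\cdot\ES^r(\sF)$. In particular, $\partial$ is surjective if $\ff=B$.
\end{thm}

\begin{proof}
Let $b^{\rm rel}$ be a determinantal system for $\sF^{\rm rel}$. As $\vartheta$ is contraction with all the rows, the components of $\partial b^{\rm rel}$ generate the modules $\vartheta(\Det P_Q)$ for $\sF$. Apply Theorem \ref{main}(ii) with $b=\partial b^{\rm rel}$.
\end{proof}

\section{Elliptic curves}

Let $E/\Q$ have conductor $N$, and let $p$ be an odd prime with $E[p]$ irreducible. Since $E[p]$ is odd, it is absolutely irreducible. So $E(F)[p]=0$ for every abelian field $F$.

We use Kato's classes \cite{Ka} in the form stated in \cite[Th.~9.2]{BB}. For a finite abelian extension $F/\Q$, let $S(F)$ consist of the places that divide $Np\infty$ or ramify in $F$. There are classes $z_F\in H^1(\cO_{F,S(F)},T_pE)$ such that
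\[
\mathrm{Cores}_{F'/F}(z_{F'})=\prod_{\ell\in S(F')\setminus S(F)}\Eul_\ell\cdot z_F .
\]
Moreover, $z_F$ is the product of an integral class and the Euler factors at those primes $\ell\mid N$, $\ell\ne p$, that are unramified in $F$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $R$ be a local factor of $\Z_p[\Gal(K/\Q)]$, and let $T$ be the twist of $T_pE\otimes R$ by the inverse of the tautological character. Take $S=S(K)$ and relaxed conditions, and let $\cP$ consist of the primes outside $S$ that are $1$ modulo $p$. Then $r=1$, and Kato's classes define $c\in\ES^1(\sF)$.

Proposition \ref{green} applies, with (b) at every place. The element
\[
x=\prod_{\ell\in S_t}\det(1-\varphi_\ell\mid T_B(-1))
\]
therefore lies in $\ff$. So $xc=fb$ for some $f\in\Lambda$.

Let $\chi\colon R\to\cO$ be a character, and use the subscript $\chi$ for base change along it. By the properties recalled above, $c_\chi=\varepsilon_\chi y_\chi$ for an Euler system $y_\chi$. Here $\varepsilon_\chi$ is the product of the Euler factors at those $\ell\in S_t$ where $\chi$ is unramified.

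If $\chi$ is ramified at $\ell\in S_t$, then $E$ is semistable at $\ell$. Inertia then acts unipotently on $T_pE$, so the coinvariants $(T_\chi)_{I_\ell}$ are finite. It follows that $\varepsilon_\chi$ generates the Fitting ideal of $\bigoplus_{\ell\in S_t}H^2(U_\ell)_\chi$ after inverting $p$. At primes of depth one that contain $p$, this module vanishes, as in the proof of Proposition \ref{green}. So $\varepsilon_\chi$ lies in the ideal $\ff$ for $T_\chi$.

Theorem \ref{main} for $T_\chi$ now gives $c_\chi=f_\chi b_\chi$ and $\chi(f)=\chi(x)f_\chi$. As this holds for all $\chi$, the element $x$ divides $f$ in $\Lambda_\emptyset[1/p]$. By Lemma \ref{depth}(i), $x$ is a non-zero-divisor and $\Lambda_\emptyset/x$ is flat over $\Z_p$. So $x$ divides $f$ in $\Lambda_\emptyset$, and $c_\emptyset\in\Lambda_\emptyset b_\emptyset$. This is the claim along the cyclotomic tower. The claim over $K$ follows by base change to $R$.
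\end{proof}

\section{The necessity of the hypotheses}\label{s:sharp}

In each example $S$ consists of the places above $p\infty$, and $X=0$. We write $T(m)$ for Tate twists as usual, and at archimedean places we take $T_v^+=T^{G_v}$.

\begin{ex}[Core rank zero in depth zero]
Take $k=\Q$, $p=691$ and $T=\Z_p(3)\oplus\Z_p(12)$, with relaxed conditions. The two summands have core ranks $1$ and $0$ at all primes of depth at most one. Let $b'$ be a determinantal system for $\Z_p(3)$.

For each $q$, lift the Frobenius at $q$ to $\varprojlim\cG_Q$, and use this lift to define an Euler factor $e_q\in\Lambda$ for $\Z_p(12)$. Then $c_Q=\prod_{q\in Q}e_q\cdot b'_Q$ is an Euler system of rank one for $T$, with $c_k=b'_k$.

The group $H^2(\Z[1/p],\Z_p(3))$ is finite by a theorem of Soul\'e, so $b'_k\ne0$. The group $H^2(\Z[1/p],\Z_p(12))$ is non-zero by the Herbrand--Ribet theorem, since $691$ divides the Bernoulli number $B_{12}$. Hence $\vartheta(\Det C)\subseteq p\Z_pb'_k$, and this module does not contain $c_k$.
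\end{ex}

\begin{ex}[Core rank $-1$ in depth one]
Let $k$ be imaginary quadratic, let $p\ge5$ split in $k$, and take $T=\Z_p(3)$. For the relaxed structure one has $r=1$, and $\bigoplus_{v\mid p}U_v=Z[-1]$ with $Z$ free of rank two. Its determinantal system $b$ is non-zero by Theorem \ref{main}(i).

Define $\sF'$ by multiplying the maps $U_v\to C^\bullet(G_v,T_B)$ by $p$, for $v\mid p$. The core rank of $\sF'$ is $-1$ at the prime $pB$, and $1$ at all other primes of depth at most one.

The relaxed complex has a model $[P^1\oplus Z\to P^2]$ with matrix $(M,M_Z)$. The complex for $\sF'$ then has matrix $(M,pM_Z)$. If $b_Q=(b_1,b_Z)$, then the maximal minors of the second matrix give $b'_Q=(p^2b_1,pb_Z)$. So $p^{-1}b'$ is a non-zero Euler system for $\sF'$. It does not lie in $\Lambda b'$, since $1-pf$ is a unit for every $f\in\Lambda$.
\end{ex}

\begin{ex}[Torsion coefficients]
The definitions of \S\ref{s:es} make sense for $R=\mathbb F_5$. Take $k=\Q$ and $T=\mathbb F_5(3)$, with relaxed conditions. All core ranks in depth at most one equal $1$. Since $5$ is a regular prime, $H^2(C)=0$, and so $b_\emptyset$ is a basis of $H^1(C_\emptyset)$.

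Take $q=11\in\cP$, and let $N_q$ be the norm element of the inertia group at $q$, which has order $5$. Put $c_Q=0$ if $q\notin Q$. If $q\in Q$, let $c_Q$ be $N_q$ times any lift of $j(b_{Q\setminus\{q\}})$. This is an Euler system, because $N_q$ has augmentation $5=0$.

Regard $\Eul_q\in\mathbb F_5\ps\Gamma$ as an element of $\Lambda_{\{q\}}$. Then $\Eul_q\cdot c_{\{q\}}=N_q\,b_{\{q\}}$. The element $b_{\{q\}}$ has trivial annihilator, since its reduction $\Eul_q\cdot j(b_\emptyset)$ does. So $c_{\{q\}}=f\,b_{\{q\}}$ would imply $N_q=f\cdot\Eul_q$. This is impossible modulo the augmentation ideal of $\Gamma$, which contains $\Eul_q$ but not $N_q$. Hence $c\notin\Lambda b$.
\end{ex}

\begin{thebibliography}{99}
\small
\bibitem{An} A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.
\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math.\ 1327, Springer, 1988.
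\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.
\bibitem{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int.\ Math.\ Res.\ Not.\ (2021); arXiv:1612.06187.
\bibitem{Da} A.~Daoud, \emph{On the structure of the module of Euler systems for a $p$-adic representation}, arXiv:2010.16370.
\bibitem{Fl} M.~Flach, \emph{Euler characteristics in relative $K$-groups}, Bull.\ London Math.\ Soc.\ 32 (2000), 272--284.
\bibitem{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.
\bibitem{LZ20} D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems with local conditions}, Adv.\ Stud.\ Pure Math.\ 86 (2020), 1--26.
\bibitem{LZ25} D.~Loeffler and S.~L.~Zerbes, \emph{Ultra-Kolyvagin systems and non-ordinary Selmer groups}, arXiv:2511.08793.
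\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem.\ Amer.\ Math.\ Soc.\ 168 (2004), no.~799.
\bibitem{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem{PR} B.~Perrin-Riou, \emph{Syst\`emes d'Euler $p$-adiques et th\'eorie d'Iwasawa}, Ann.\ Inst.\ Fourier 48 (1998), 1231--1307.
\bibitem{Sa} R.~Sakamoto, \emph{Notes on the module of Euler systems}, arXiv:2004.01844.
\bibitem{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.
\bibitem{SV} R.~Y.~Sharp and P.~V\'amos, \emph{Baire's category theorem and prime avoidance in complete local rings}, Arch.\ Math.\ 44 (1985), 243--248.
\bibitem{Sw} N.~Sweeting, \emph{Kolyvagin's Conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
\bibitem{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.
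\end{thebibliography}

\end{document}
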